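\documentclass[10pt]{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}
\newcommand{\locate}{\ensuremath{\mathtt{locate}}}

\begin{document}

\title{A Simple Algorithm for Three-Dimensional Layers of Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Nekrich's theorem that the layers of maxima of $n$
points in three dimensions can be computed on a word RAM with $O(n)$ space,
deterministically in $O(n(\log\log n)^3)$ time or with randomization in
$O(n(\log\log n)^2)$ expected time. The hardest part of the original proof,
the maintenance of a sparse family of auxiliary staircases, is replaced by
one greedy rule. The only tools are integer sorting and one-dimensional
predecessor search.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ points in three dimensions. For distinct points $p$
and $q$, we say that $p$ \emph{dominates} $q$ if $q$ exceeds $p$ in no
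coordinate. Remove from $S$ all points that are not dominated, and repeat
until nothing is left. The round $\lambda(p)$ in which $p$ is removed is the
\emph{layer} of $p$, and the \emph{layers-of-maxima} problem asks for the
layers of all points. We work on a word RAM with words of at least $\log n$
bits; each coordinate is an integer that fits into a word.

{\bf Previous and Related Work.}
Kung, Luccio, and Preparata~\cite{KLP75} found the first layer in
$O(n\log n)$ time. Buchsbaum and Goodrich~\cite{BG04} found all layers
within the same time, by a sweep that locates each point in a changing
family of planar staircases. Giyora and Kaplan~\cite{GK09} reduced the space
to $O(n)$. General structures for dynamic orthogonal point location cannot
make the sweep much faster, since their optimal query time is
$\Theta(\log n/\log\log n)$; see Chan and Tsakalidis~\cite{CT18}.

Nekrich~\cite{N10} obtained $O(n(\log\log n)^3)$ deterministic time and
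$O(n(\log\log n)^2)$ expected time in linear space. His is the only proof of
these bounds that we know of. It has two parts. The first is a point
location structure for staircases with fast queries and slow updates, in the
style of de Berg, van Kreveld, and Snoeyink~\cite{BKS95}. The second is a
family of auxiliary staircases that approximate the true ones and seldom
change. These zigzag between the true staircases; they are governed by four
invariants, repaired by a five-step procedure, and analyzed by a credit
scheme.

{\bf Our Results.}
We prove both of Nekrich's word RAM bounds, with linear space. We keep his
two-part plan and simplify each part. The main change is in the second part.
Every point remembers one point of the previous layer that dominates it.
When an auxiliary staircase falls behind, we follow about $\log n$ of these
pointers and insert the point that we reach. The paths followed are
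disjoint, and this alone bounds the number of updates. In the first part,
the case analysis of segments that span, cut, or belong to a tree node
becomes a binary search with a single monotone test. We use no lemma
of~\cite{N10}. That paper also contains a separate $O(n\log n)$ bound for
pointer machines, which we do not treat.

{\bf Overview.}
Section~\ref{sec:sweep} recalls the sweep used in~\cite{BG04,N10}.
Section~\ref{sec:search} shows how to locate a point among nested staircases
with $O(\log\log n)$ predecessor searches, at the price of $O(\log n)$
dictionary operations per insertion. Section~\ref{sec:sparse} constructs
staircases that receive only $O(n/\log n)$ insertions and determine the
layer of a point up to $O(\log n)$. In section~\ref{sec:alg} a binary search
removes the remaining error. This division of work is the same as in
Willard's y-fast trie~\cite{W83}.

\section{The Sweep}
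\label{sec:sweep}
A \emph{dictionary} stores an ordered set of keys, each with $O(1)$ words of
data, under insertions, deletions, and predecessor and successor searches.

\begin{fact}[\cite{AT07,MN90}]\label{fact:dict}
A dictionary of $O(n)$ integer keys bounded by $n^{O(1)}$ can be kept in
$O(n)$ space, with $O((\log\log n)^2)$ deterministic time per
operation~\cite{AT07} or with $O(\log\log n)$ expected amortized time per
operation~\cite{MN90}.
\end{fact}

Our keys are tuples of $O(1)$ integers of size $O(n)$, ordered
lexicographically, so they can be read as integers bounded by $n^{O(1)}$. We
speak of $O(n)$ different dictionaries, but we store them all in one, by
prefixing each key with the number of its dictionary.

{\bf Rank Space.}
Sort $S$ three times in decreasing lexicographic order: by $(x,y,z)$, by
$(y,z,x)$, and by $(z,x,y)$. Then $q$ dominates $p$ if and only if $q$
precedes $p$ in all three orders. Han's deterministic algorithm~\cite{H04}
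sorts $n$ integers in $O(n\log\log n)$ time and $O(n)$ space; we use it to
rank each coordinate and then obtain the three orders by radix sort.

From now on a point $p$ is identified with the pair
$(p.x,p.y)\in\{1,\ldots,n\}^2$ of its positions in the first two orders, and
the points are processed in the third order. Write $q\preceq p$ if
$q.x\le p.x$ and $q.y\le p.y$. A point is removed one round after the last
of the points that dominate it. Hence, with $\max\emptyset=0$,
\begin{equation}\label{eq:rec}
\lambda(p)=1+\max\{\lambda(q)\mid q \text{ is processed before } p
\text{ and } q\preceq p\}.
\end{equation}

{\bf Staircases.}
The \emph{staircase} of a set $A\subseteq\{1,\ldots,n\}^2$ is the
non-increasing function
\[
h_A(c)=\min\bigl(\{p.y\mid p\in A,\ p.x\le c\}\cup\{n+1\}\bigr),
\qquad c\in\mathbb{Z}.
\]
Its \emph{steps} are the maximal intervals of integers on which it is
constant. We say that $A$ \emph{covers} a point $q\in\{1,\ldots,n\}^2$ if
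$p\preceq q$ for some $p\in A$, called a \emph{witness}. This is equivalent
to $h_A(q.x)\le q.y$. All our sets start empty, and a point is inserted into
a set only if the set does not yet cover it.

\begin{fact}\label{fact:stair}
A staircase can be maintained under $m$ insertions with $O(m)$ dictionary
operations, so that one search tests whether a given point is covered and,
if so, finds a witness. An insertion replaces some steps by at most two new
ones, and the old and new steps can be listed within the same bound.
\end{fact}
\begin{proof}
Store the $\preceq$-minimal points of the set, its \emph{corners}, by
$x$-coordinate. Each step but the first begins at a corner. A point $q$ is
covered if and only if the last corner $r$ with $r.x\le q.x$ exists and has
$r.y\le q.y$. To insert $p$, delete the corners $r$ with $p\preceq r$, which
are consecutive starting at the successor of $p.x$, and add $p$. No corner
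is deleted twice. The only steps that can be new are the one that ends at
$p.x-1$ and the one that begins at $p.x$. \qed
\end{proof}

Let $M_k$ be the set of points of layer $k$ processed so far.
By~\eqref{eq:rec}, $M_k$ covers every point of $M_{k+1}$, and therefore
everything that $M_{k+1}$ covers. So the sets that cover the next point $p$
are $M_1,\ldots,M_k$ for some $k\ge0$, and $\lambda(p)=k+1$. If $k\ge 1$, we
record a witness from $M_k$ as the \emph{parent} of $p$. A point keeps its
parent pointer even after it ceases to be a corner. The remaining task is to
find $k$ quickly.

\section{Fast Queries in Nested Staircases}
\label{sec:search}
Let $d=\lfloor\log_2 n\rfloor+1$. Consider sets $B_1,\ldots,B_n$ that grow by
insertions, each stored as in Fact~\ref{fact:stair}, and write $h_i$ for the
staircase of $B_i$. The query $\locate(q)$ asks how many of these sets cover
$q$. We assume that the sets are \emph{nested} whenever a query is asked,
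that is, $h_1\le h_2\le\cdots\le h_n$.

If column $c$ stored all heights $h_i(c)$, one search would answer a query.
We let it store only the heights of those staircases that change near $c$.
For $1\le c\le n$, let $w(c)$ be the largest power of two that divides $c$,
as in Fenwick's tree~\cite{F94}, and let $I_c=[c-w(c),\,c+w(c)]$. We keep
the dictionary
\[
L_c=\{(h_i(c),i)\mid h_i \text{ is not constant on } I_c\}.
\]

{\bf Updates.}
The staircase $h_i$ has an entry in $L_c$ exactly when its step $[a,b]$
containing $c$ does not contain all of $I_c$. We assign the entry to that
step. If $w(c)=w$, then $c$ must be the unique multiple of $w$ in $[a,a+w)$
or the unique one in $(b-w,b]$; an infinite end gives no candidate. There
are $d$ possible values of $w$, so a step has at most $2d$ entries, and they
can be listed in $O(d)$ time. When a point is inserted into $B_i$, we delete
the entries of the old steps and then add those of the new steps. Initially
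there are no entries, and by Fact~\ref{fact:stair}, $m$ insertions create at
most $2m$ steps. Thus $O(md)$ entries are ever added or deleted.

{\bf Queries.}
Fix $q=(x,y)$, and let $f(c)$ be the number of indices $i$ with
$h_i(c)\le y$. The function $f$ is non-decreasing, $f(0)=0$, and we want
$f(x)$. As the sets are nested, $L_c$ is sorted by index, and $h_i(c)\le y$
holds exactly for $i\le f(c)$. Searching $L_c$ for the height $y$ therefore
finds the following two indices, when they exist:
\[
i^-(c)=\text{the largest index}\le f(c)\text{ in }L_c,\qquad
i^+(c)=\text{the smallest index}> f(c)\text{ in }L_c.
\]

\begin{fact}\label{fact:test}
Let $1\le c\le n$.
\begin{enumerate}
\item[(a)] If $x\in I_c$, then $f(c)<f(x)$ if and only if $i^+(c)$ exists
and $B_{i^+(c)}$ covers $q$.
\item[(b)] If $f(c')<f(c)$ for some $c'\in I_c$, then $i^-(c)=f(c)$.
\end{enumerate}
\end{fact}
\begin{proof}
(a) If $B_{i^+(c)}$ covers $q$, then $f(c)<i^+(c)\le f(x)$. Conversely, let
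$f(c)<f(x)$ and $i=f(c)+1$. Then $h_i(x)\le y<h_i(c)$. So $B_i$ covers $q$,
and $h_i$ is not constant on $I_c$, which gives $i=i^+(c)$.

(b) For $i=f(c)$ we have $h_i(c)\le y<h_i(c')$, so $i$ occurs in $L_c$. \qed
\end{proof}

The query clears as many low-order bits of $x$ as it can without changing
$f$. Let $c_j=2^j\lfloor x/2^j\rfloor$, so that
$x=c_0\ge c_1\ge\cdots\ge c_d=0$. If $c_j>0$, then $w(c_j)\ge 2^j$, and so
$I_{c_j}$ contains both $x$ and $c_{j+1}$.

If $B_1$ does not cover $q$, we return $0$. Otherwise $f(x)>0$, and the
condition $f(c_j)<f(x)$ is false for $j=0$ and true for $j=d$. It can be
tested with $O(1)$ searches: it holds if $c_j=0$, and
Fact~\ref{fact:test}(a) decides it if $c_j>0$. A binary search with
$O(\log d)$ tests finds $j$ such that $f(c_{j+1})<f(c_j)=f(x)$. By
Fact~\ref{fact:test}(b), the answer is $i^-(c_j)$. We have proved the
following.

\begin{lemma}\label{lemma:search}
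Nested sets $B_1,\ldots,B_n$ can be maintained under $m$ insertions with
$O(md)$ dictionary operations in total, so that $\locate(q)$ takes
$O(\log d)$ searches. The time spent outside the dictionaries obeys the same
bounds.
\end{lemma}

\section{Sparse Staircases}
\label{sec:sparse}
We can afford Lemma~\ref{lemma:search} for $m=O(n/d)$ insertions. The choice
$B_i=M_{id}$ fails, because these layers may contain most of $S$. We
therefore put a point of $M_{id}$ into $B_i$ only when it is needed to cover
a descendant $d$ layers further down.

\begin{quote}
{\bf Rule.} When a point $p$ enters $M_{(i+1)d}$ for some $i\ge1$, and $B_i$
does not cover $p$, follow $d$ parent pointers from $p$ and insert the point
$r$ so reached into $B_i$.
\end{quote}

Since $r\preceq p$, the set $B_i$ does not cover $r$ before this insertion,
and it covers both $r$ and $p$ ever after. Hence, after each point is
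processed,
\begin{equation}\label{eq:sandwich}
B_i\subseteq M_{id}\quad\text{and}\quad
B_i \text{ covers every point of } M_{(i+1)d}\qquad(i\ge1).
\end{equation}
Part (b) below is the folklore count of the nodes of a forest whose depth is
a multiple of $d$ and whose height is at least $d$.

\begin{lemma}\label{lemma:sparse}
(a) The sets $B_i$ are nested. If exactly $i$ of them cover the next point
$p$, then $id<\lambda(p)\le(i+2)d$.
(b) The rule makes at most $n/d$ insertions and follows at most $n$ pointers
in total.
\end{lemma}
\begin{proof}
(a) By~\eqref{eq:sandwich}, each $B_i$ covers every point of $B_{i+1}$, so
$h_i\le h_{i+1}$. Now let exactly $i$ of the sets cover $p$. If $i\ge1$, then
$B_i$ covers $p$ and so does $M_{id}$; hence $\lambda(p)>id$, which is also
true for $i=0$. Since $B_{i+1}$ does not cover $p$, neither does
$M_{(i+2)d}$; hence $\lambda(p)\le(i+2)d$.

(b) Charge the insertion of $r$ into $B_i$ to the $d$ points whose parent
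pointers were followed. A charged point $s$ determines $i$, because
$id<\lambda(s)\le(i+1)d$. It also determines $r$, which is its ancestor in
layer $id$. As $r$ is inserted only once, no point is charged twice. \qed
\end{proof}

\section{The Algorithm for the Layers-of-Maxima Problem}
\label{sec:alg}
We store the sets $M_k$ as in Fact~\ref{fact:stair} and the sets $B_i$ as in
Lemma~\ref{lemma:search}. After the reduction to rank space, each point $p$
is processed as follows.
\begin{enumerate}
\item Compute $i=\locate(p)$.
\item By binary search, find the largest $k$ with $id\le k<(i+2)d$ such that
$k=0$ or $M_k$ covers $p$.
\item Set $\lambda(p)=k+1$. If $k\ge1$, make a witness from $M_k$ the parent
of $p$. Insert $p$ into $M_{k+1}$ and apply the rule of
section~\ref{sec:sparse}.
\end{enumerate}
By Lemma~\ref{lemma:sparse}(a), the query in step 1 is asked on nested sets,
and the range in step 2 contains $\lambda(p)-1$. So the algorithm is
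correct.

Steps 1 and 2 take $O(\log d)=O(\log\log n)$ searches per point. In step 3,
the coverage tests and the insertions into the sets $M_k$ take $O(n)$
dictionary operations altogether, by Fact~\ref{fact:stair}. By
Lemmas~\ref{lemma:sparse}(b) and~\ref{lemma:search}, the rule follows at
most $n$ pointers, and its insertions take $O((n/d)\cdot d)=O(n)$ dictionary
operations. Only step 3 adds keys, so there are $O(n)$ keys and the space is
$O(n)$. In all, the algorithm performs $O(n\log\log n)$ dictionary
operations and $O(n\log\log n)$ other work, sorting included. The two
dictionaries of Fact~\ref{fact:dict} now give the two bounds of~\cite{N10}.

\begin{theorem}
A deterministic word RAM algorithm computes the layers of maxima of $n$
points in three dimensions in $O(n(\log\log n)^3)$ time and $O(n)$ space.
\end{theorem}

\begin{theorem}
A randomized word RAM algorithm computes the layers of maxima of $n$ points
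in three dimensions in $O(n(\log\log n)^2)$ expected time and $O(n)$ space.
\end{theorem}

\end{document}
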